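\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[On the CMC-foliation and the center of mass]{On the CMC-foliation and the center of mass of asymptotically hyperbolic manifolds}
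\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cederbaum, Cortier, and Sakovich that the end of an asymptotically hyperbolic $3$-manifold with positive mass aspect function has a unique foliation by stable CMC-spheres, and that the centers of the leaves converge to the normalized mass vector. The existence and uniqueness theorem of Neves and Tian is not assumed. We write the CMC-equation as a perturbation of Liouville's equation on the sphere at infinity. One integral identity then locates the leaves, allows us to construct them by the implicit function theorem, and shows that they are stable.
\end{abstract}

\maketitle

\section{Introduction}

In general relativity, the position of a gravitating system cannot be found by averaging over its matter, since a black hole in vacuum has none. One can instead surround the system by large surfaces that are singled out by the geometry, and ask where these surfaces are centered. Surfaces of constant mean curvature (CMC) are the usual choice. Three things then have to be proved: that such surfaces foliate a neighborhood of infinity, that the foliation is unique, and that its center agrees with the one given by the conserved charges. This paper gives a short proof of all three in the asymptotically hyperbolic case.\\

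\paragraph*{\emph{Isolated systems}} For asymptotically Euclidean manifolds, this approach is due to Huisken and Yau \cite{HY}, who constructed the foliation by a curvature flow. Ye \cite{Ye} obtained it by perturbing coordinate spheres. Eichmair and Koerber \cite{EK} later used Lyapunov--Schmidt reduction to treat general asymptotics.\\

\paragraph*{\emph{Hyperbolic systems}} Rigger \cite{Rigger} and Neves and Tian \cite{NT1} studied manifolds asymptotic to Schwarzschild-anti-de Sitter space. In \cite{NT2}, Neves and Tian proved existence and uniqueness for any positive mass aspect function, working in balanced coordinates. Cederbaum, Cortier, and Sakovich \cite[Theorem 3.9]{CCS} defined the center of a surface in hyperbolic space and showed that, in any asymptotic chart, the centers of the leaves converge to the normalized mass vector. Nerz \cite{Nerz} extended these results to timelike mass vectors and much weaker decay. The foliation of \cite{NT1} is also the starting point of recent work of Tenan \cite{Tenan}.

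The proof in \cite{CCS} boosts the chart to a balanced one and then appeals to \cite{NT2}, where most of the work is done. That work consists of curvature estimates from Simons' identity and Moser iteration, an estimate of the intrinsic conformal factor, the rigidity theorem of De Lellis and M\"uller \cite{DM}, the Kazdan--Warner identity \cite{KW}, and a continuity method which starts from the uniqueness theorem of \cite{NT1}. The proof in \cite{Nerz} combines a continuity method with a regularity theory for almost umbilic surfaces.

Of these tools we keep only the Kazdan--Warner identity, and we never change the chart. Let $\mu$ be the mass aspect function and $\eps=e^{-\rho}$. The graph $r=\rho+f(x)$ over $\bS^2$ has mean curvature $2+4\eps^2$ if and only if
\begin{align}\label{eq:intro}
-\Delta f+1-e^{2f}=\tfrac38\,\eps\mu e^{-f}+\cO(\eps^2).
\end{align}
For $\eps=0$ this is Liouville's equation, whose solutions are indexed by the points $\bz$ of hyperbolic space. The Kazdan--Warner identity says that the left hand side is always orthogonal to $\nabla f-x$. At the solution indexed by $\bz$, the pairing of $\mu e^{-f}$ with $\nabla f-x$ equals $P^0\vec z-z^0\vec P$, where $\mathbf P=(P^0,\vec P)$ is the mass vector. The zero of this expression is the center of mass. The zero is nondegenerate, which gives existence and local uniqueness, and the sign of the derivative there gives stability. Global uniqueness follows by compactness.

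Several of these ideas have earlier sources. Mazzeo and Pacard \cite{MP} reduced the CMC-equation to a constant curvature equation at conformal infinity and applied the implicit function theorem. They need a nondegeneracy condition which fails for the round sphere, and we treat this degenerate case by going one order further. Perturbing a manifold of solutions in this way is a standard method, see Ambrosetti and Badiale \cite{AB}. Using the Kazdan--Warner identity to fix the center is the idea of Neves and Tian. The way we use stability in Lemma \ref{lem:graph} goes back to Christodoulou and Yau \cite{CY} and also appears in \cite{HY,NT1,NT2}.

\begin{remark*}
Our proof only needs the mass vector to be timelike and future directed. That this hypothesis suffices was first shown in \cite{Nerz}, and we do not try to reach the decay rates of that paper. Our contribution is the proof.
\end{remark*}

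\subsection*{Notation and conventions}
Let $(\bS^2,\sigma)$ be the unit sphere in $\bR^3$, with position vector $x$. Unless stated otherwise, integrals, norms, $\nabla$, and $\Delta$ refer to $(\bS^2,\sigma)$, and gradients are regarded as vectors in $\bR^3$. We identify hyperbolic space $(\bH^3,b)$, $b=dr^2+\sh^2r\,\sigma$, with the future unit hyperboloid in Minkowski space $(\bR^{3,1},\eta)$ by means of $I(r,x)=(\ch r,x\sh r)$. Vectors in $\bR^{3,1}$ are written $\bz=(z^0,\vec z)$.

As in \cite{CCS}, an $r$-dependent tensor on $\bS^2$ is $\cO_l(e^{-sr})$ if it is bounded by $Ce^{-sr}$ together with its $r$- and $\sigma$-derivatives up to total order $l$. The parameter $\rho$ is always large, constants do not depend on it, and
\[
\eps:=e^{-\rho},\qquad H_\rho:=2+4\eps^2 .
\]
We use the compact embedding $W^{2,4}\subset C^1$ on $\bS^2$, Schauder theory, and the Calder\'on--Zygmund estimate
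\begin{align}\label{eq:CZ}
\|f\|_{W^{2,4}}\le C\left(\|\Delta f\|_{L^4}+\|f\|_{L^4}\right),
\end{align}
see \cite{GT}. We also use Hersch's lemma \cite{Hersch}: every Riemannian $2$-sphere has a conformal diffeomorphism onto $\bS^2\subset\bR^3$ whose three components have mean value zero.

\subsection*{Structure of the paper}
Section \ref{sect:setting} contains the definitions and the theorem, and Section \ref{sect:proof} contains the proof. For completeness, Section \ref{sect:evolution} gives the short computation behind the evolution law of \cite{CCS}, which is independent of the foliation.

\section{Summary of the asymptotically hyperbolic setting}\label{sect:setting}

We work in the class of manifolds used in \cite{CCS}, which goes back to Wang \cite{Wang}.

\begin{definition}
A smooth Riemannian $3$-manifold $(M,g)$ is \emph{$l$-asymptotically hyperbolic} if a chart identifies the complement of a compact set with $\{r>R\}\subset\bH^3$ in such a way that
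\[
g=dr^2+\sh^2r\,h_r,\qquad h_r=\sigma+\mathbf m\,e^{-3r}+\cO_l(e^{-4r}),
\]
where $\mathbf m$ is a smooth symmetric $2$-tensor on $\bS^2$. The \emph{mass aspect function} and the \emph{mass vector} are
\[
\mu:=\tr_\sigma\mathbf m,\qquad \mathbf P:=\int\mu\,(1,x)\in\bR^{3,1}.
\]
If $\mathbf P$ is timelike and future directed, we write $\mathbf P=m\bp$ with $m>0$ and $\bp\in\bH^3$.
\end{definition}

Let $\Sigma\subset\{r>R\}$ be an embedded sphere, and let $\underline r$ and $\overline r$ be the minimum and maximum of $r$ on $\Sigma$. We call $\Sigma$ \emph{enclosing} if it separates the compact set from infinity. Its unit normal $\nu$ points outward, and $A$, $\mathring A$, and $H$ denote its second fundamental form, the trace free part of $A$, and its mean curvature. A CMC-sphere is \emph{stable} if
\begin{align}\label{eq:stable}
\int_\Sigma|\nabla\zeta|_g^2-\left(|A|^2+\ric(\nu,\nu)\right)\zeta^2\ge0\qquad\text{whenever}\quad\int_\Sigma\zeta=0 .
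\end{align}
The \emph{area radius} $\hat r$ is defined by $|\Sigma|_g=4\pi\sh^2\hat r$. The \emph{hyperbolic center} $\bz(\Sigma)$ is the point of $\bH^3$ which is a positive multiple of $\int_\Sigma I\,dA_b$, where $dA_b$ is the area measure induced by $b$.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be $l$-asymptotically hyperbolic with $l\ge2$, and let its mass vector $\mathbf P=m\bp$ be timelike and future directed.
\begin{enumerate}
\item[(i)] Outside a compact set, $M$ is smoothly foliated by stable spheres $\Sigma_\rho$, $\rho>\rho_0$, of constant mean curvature $H_\rho$, on which $\overline r-\underline r$ is uniformly bounded.
\item[(ii)] The area radius $\hat r$ of $\Sigma_\rho$ increases to infinity with $\rho$, and
\[
\bz(\Sigma_\rho)=\bp+\cO(e^{-\hat r}).
\]
\item[(iii)] For every $\Lambda>0$ there is $R_\Lambda$ such that each enclosing stable CMC-sphere with $\underline r\ge R_\Lambda$ and $\overline r-\underline r\le\Lambda$ is one of the $\Sigma_\rho$. Moreover, every foliation of the complement of a compact set by stable CMC-spheres with $\overline r-\underline r$ uniformly bounded agrees with $\{\Sigma_\rho\}$ near infinity.
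\end{enumerate}
\end{theorem}

\begin{remark}
If $\mu>0$, then $\mathbf P$ is a positive combination of future null vectors which are not all parallel, so it is timelike and future directed. Hence Theorem \ref{thm:main} contains \cite[Theorem 3.9]{CCS}, which assumes $\mu>0$ and $l\ge3$. There, as in \cite{NT2}, uniqueness refers to foliations by stable CMC-spheres.
\end{remark}

\section{The CMC-center of mass via Liouville's equation}\label{sect:proof}

\subsection{The equation for graphs}
Set $d_r:=(\det_\sigma h_r)^{1/2}$. The volume element of $g$ is $\omega\,dr\,dA_\sigma$, where
\begin{align}\label{eq:omega}
\omega:=d_r\sh^2r=\tfrac14e^{2r}-\tfrac12+\tfrac18\mu e^{-r}+\cO_2(e^{-2r}).
\end{align}
For a function $f$ on $\bS^2$, let $H$ be the mean curvature of the graph $\{r=\rho+f(x)\}$, and put
\[
E_\rho(f):=\omega(\rho+f,x)\,(H-H_\rho),\qquad E_\infty(f):=-\Delta f+1-e^{2f}.
\]
The precise form of \eqref{eq:intro} is the following.

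\begin{lemma}\label{lem:expansion}
We have
\begin{align}\label{eq:expansion}
E_\rho(f)=E_\infty(f)-\tfrac38\,\eps\mu e^{-f}+\cR_\rho(f),
\end{align}
where the remainder has the following properties.
\begin{enumerate}
\item[(a)] If $|f|\le\Lambda$, then
$|\cR_\rho(f)|\le C_\Lambda\,\eps^2(1+|\nabla f|)^2\left(1+|\nabla f|^2+|\nabla^2f|\right)$.
\item[(b)] On bounded subsets of $W^{2,4}$, the map $(\rho,f)\mapsto\cR_\rho(f)\in L^4$ is smooth, and $\cR_\rho$, $\partial_\rho\cR_\rho$, and the derivative $D\cR_\rho$ in $f$ are $\cO(\eps^2)$. Moreover,
\[
\Big|\int v'\,D\cR_\rho(f)v\,\Big|\le C\eps^2\|v\|_{H^1}\|v'\|_{H^1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $r=\rho+f$ and $\xi=df$, the area density of the graph is
\[
\omega\sqrt{1+|\xi|_{h_r}^2/\sh^2r}=\omega+\tfrac12|\xi|^2+N(r,x,\xi),
\]
where
\[
N=\tfrac12\left(d_r|\xi|^2_{h_r}-|\xi|^2\right)-\frac{d_r\,|\xi|_{h_r}^4}{2\big(\sh r+\sqrt{\sh^2r+|\xi|_{h_r}^2}\,\big)^2}.
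\]
Since $h_r-\sigma=\cO_2(e^{-3r})$, this formula shows that, in a fixed finite atlas,
\begin{align}\label{eq:N}
|\partial_{(r,x)}^i\partial_\xi^jN|\le Ce^{-2r}(1+|\xi|)^{4-j}\qquad\text{for } i\le2,\ j\le3 .
\end{align}
By the first variation formula, $E_\rho$ is the Euler--Lagrange operator of area minus $H_\rho$ times volume. Thus
\[
E_\rho(f)=-\Delta f+\partial_r\omega-2\omega-4\eps^2\omega+\partial_rN-\divg(\partial_\xi N).
\]
As $e^{-r}=\eps e^{-f}$ and $\eps^2e^{2r}=e^{2f}$, this is \eqref{eq:expansion} with
\[
\cR_\rho(f)=\left[\partial_r\omega-2\omega-1+\tfrac38\mu e^{-r}\right]-\eps^2\left[4\omega-e^{2r}\right]+\partial_rN-\divg(\partial_\xi N).
\]
By \eqref{eq:omega}, the two brackets are $\cO_1(e^{-2r})$ and $\cO_1(1)$. Expanding the divergence and using \eqref{eq:N} gives (a). The expanded expression is affine in $\nabla^2f$. Its coefficients are smooth functions of $(\rho,x,f,df)$, and for bounded $(f,df)$ they are $\cO(\eps^2)$ together with their first derivatives in $(\rho,f,df)$. Since $W^{2,4}\subset C^1$, this gives the first part of (b). The last estimate follows from \eqref{eq:N} after integrating the divergence term by parts.
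\end{proof}

\subsection{The equation at infinity}
For $\bz\in\bR^{3,1}$ let $\ell_\bz(x):=z^0-\vec z\cdot x$, and for $\bz\in\bH^3$ let
\[
\phi_\bz:=-\log\ell_\bz .
\]
The equation $E_\infty(f)=0$ says that $e^{2f}\sigma$ has Gauss curvature $1$. This holds exactly when $e^{2f}\sigma$ is the pullback of $\sigma$ by a M\"obius transformation. The conformal factors of these transformations are the functions $1/\ell_\bz$, so \emph{the solutions of $E_\infty(f)=0$ are exactly the $\phi_\bz$, $\bz\in\bH^3$}.

The linearization at $\phi_\bp$ is
\[
L:=-\Delta-2e^{2\phi_\bp}=e^{2\phi_\bp}\left(-\Delta_{\sigma_\bp}-2\right),\qquad\sigma_\bp:=e^{2\phi_\bp}\sigma .
\]
Since $\sigma_\bp$ is a unit round metric, $\cK:=\ker L$ has dimension three. The operator $L$ maps $W^{2,4}$ onto the space $\cK^\perp\subset L^4$ of functions that are $L^2$-orthogonal to $\cK$.

We now introduce the $\bR^3$-valued quantities
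\[
\kappa(f):=\nabla f-x,\qquad B(f):=\int\mu e^{-f}\kappa(f).
\]

\begin{lemma}\label{lem:KW}
\begin{enumerate}
\item[(a)] For every $f\in W^{2,4}$ we have $\int e^{2f}\kappa(f)=0$ and
\begin{align}\label{eq:flux}
\int E_\rho(f)\,\kappa(f)=-\tfrac38\,\eps B(f)+\int\cR_\rho(f)\,\kappa(f).
\end{align}
\item[(b)] For $\bz\in\bH^3$ we have $B(\phi_\bz)=P^0\vec z-z^0\vec P$, which vanishes exactly when $\bz=\bp$.
\item[(c)] The components of $\kappa(\phi_\bp)$ form a basis of $\cK$, and for all $a\in\bR^3$
\begin{align}\label{eq:sign}
-a\cdot DB(\phi_\bp)\big(a\cdot\kappa(\phi_\bp)\big)\ge m|a|^2 .
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X=\nabla(a\cdot x)$. Then $\nabla X=-(a\cdot x)\,\mathrm{Id}$, $\divg X=-2a\cdot x$, and $a\cdot\kappa(f)=Xf-a\cdot x$. Hence $e^{2f}a\cdot\kappa(f)=\frac12\divg(e^{2f}X)$ has integral zero. Integration by parts gives
\[
-\int\Delta f\,Xf=\int\tfrac12X|\nabla f|^2-(a\cdot x)|\nabla f|^2=0,\qquad\int(a\cdot x)\Delta f=-\int Xf .
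\]
Together with $\int a\cdot x=0$, these yield the Kazdan--Warner identity $\int E_\infty(f)\kappa(f)=0$. Now \eqref{eq:flux} follows from \eqref{eq:expansion}.

(b) We have $\nabla\phi_\bz=(\vec z-(\vec z\cdot x)x)/\ell_\bz$, and so
\begin{align}\label{eq:kappa}
\kappa(\phi_\bz)=e^{\phi_\bz}(\vec z-z^0x).
\end{align}
Therefore $B(\phi_\bz)=\int\mu\,(\vec z-z^0x)=P^0\vec z-z^0\vec P$. This vanishes exactly when $\bz$ is parallel to $\mathbf P$.

(c) The vector $\mathbf y=(a\cdot\vec p,\,p^0a)$ is tangent to $\bH^3$ at $\bp$. By \eqref{eq:kappa}, $a\cdot\kappa(\phi_\bp)=\ell_{\mathbf y}/\ell_\bp$, which is the derivative of $\bz\mapsto\phi_\bz$ at $\bp$ in the direction $-\mathbf y$. So it lies in $\cK$, and it is nonzero for $a\ne0$. Differentiating the formula in (b) in the direction $\mathbf y$, we find that the left hand side of \eqref{eq:sign} equals
\[
a\cdot(P^0\vec y-y^0\vec P)=m\left((p^0)^2|a|^2-(a\cdot\vec p)^2\right)\ge m|a|^2.\qedhere
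\]
\end{proof}

\subsection{Existence and center of the foliation}

\begin{proposition}\label{prop:IFT}
There is a neighborhood $U$ of $\phi_\bp$ in $W^{2,4}$ such that, for all large $\rho$, the equation $E_\rho(f)=0$ has exactly one solution $f_\rho$ in $U$. It is smooth in $(\rho,x)$, and
\begin{align}\label{eq:frho}
\|f_\rho-\phi_\bp\|_{W^{2,4}}+\|\partial_\rho f_\rho\|_{W^{2,4}}=\cO(\eps).
\end{align}
\end{proposition}

\begin{proof}
Let $\Pi:L^4\to\cK^\perp$ be the $L^2$-orthogonal projection. Define maps with values in $\cK^\perp\times\bR^3$ by
\[
G_\rho(f):=\Big(\Pi E_\rho(f),\ \eps^{-1}\!\int E_\rho(f)\kappa(f)\Big),\qquad G_\infty(f):=\left(\Pi E_\infty(f),\,-\tfrac38B(f)\right).
\]
For $f$ near $\phi_\bp$, the components of $\kappa(f)$ are close to a basis of $\cK$, so no nonzero element of $\cK$ is orthogonal to all of them. For such $f$, the equations $G_\rho(f)=0$ and $E_\rho(f)=0$ are therefore equivalent.

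By Lemma \ref{lem:expansion} and \eqref{eq:flux}, the quantities $G_\rho-G_\infty$, $DG_\rho-DG_\infty$, and $\partial_\rho G_\rho$ are $\cO(\eps)$ near $\phi_\bp$. By Lemma \ref{lem:KW}(b), $G_\infty(\phi_\bp)=0$. The derivative
\[
DG_\infty(\phi_\bp)=\left(L,\,-\tfrac38DB(\phi_\bp)\right)
\]
is invertible, because $L$ maps onto $\cK^\perp$ with kernel $\cK$, and $DB(\phi_\bp)$ maps $\cK$ bijectively onto $\bR^3$ by \eqref{eq:sign}. The implicit function theorem, with parameter $\eps\ge0$, now gives a unique zero $f_\rho$ of $G_\rho$ near $\phi_\bp$. It depends smoothly on $\rho$ and satisfies $f_\rho-\phi_\bp=\cO(\eps)$ and $\partial_\rho f_\rho=-(DG_\rho)^{-1}\partial_\rho G_\rho=\cO(\eps)$. Smoothness in $(\rho,x)$ follows from elliptic regularity.
\end{proof}

Let $\Sigma_\rho$ be the graph of $\rho+f_\rho$. It has constant mean curvature $H_\rho$ and bounded $\overline r-\underline r$. By \eqref{eq:frho},
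\[
\psi:=\partial_\rho(\rho+f_\rho)=1+\cO(\eps)>0,
\]
so the $\Sigma_\rho$ foliate the complement of a compact set. This is Theorem \ref{thm:main}(i) except for stability.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The area of $\Sigma_\rho$ increases because $H_\rho>0$ and $\psi>0$. By \eqref{eq:frho}, the area densities of $\Sigma_\rho$ for $g$ and for $b$ are both $\frac14\eps^{-2}(e^{2\phi_\bp}+\cO(\eps))$. Since $\int e^{2\phi_\bp}=4\pi$, we get $\hat r=\rho+\cO(\eps)$. On $\Sigma_\rho$ we also have $2\eps I=e^{\phi_\bp}(1,x)+\cO(\eps)$, so
\[
8\eps^3\int_{\Sigma_\rho}I\,dA_b=\mathbf Z+\cO(\eps),\qquad\mathbf Z:=\int e^{3\phi_\bp}(1,x).
\]
By \eqref{eq:kappa} and Lemma \ref{lem:KW}(a), $Z^0\vec p-p^0\vec Z=\int e^{2\phi_\bp}\kappa(\phi_\bp)=0$. Thus $\mathbf Z$ is a positive multiple of $\bp$, and $\bz(\Sigma_\rho)=\bp+\cO(\eps)$.
\end{proof}

\subsection{Stability}
Consider the symmetric bilinear form $Q(v,v'):=\int v'\,DE_\rho(f_\rho)v$, extended to $H^1$ by integration by parts. The variation $v\,\partial_r$ of $\Sigma_\rho$ has normal speed $\zeta=v\,g(\partial_r,\nu)$, and $\zeta\,dA_g=v\omega\,dA_\sigma$. The linearization of $H$ at a CMC-surface is the Jacobi operator applied to $\zeta$, so $Q(v,v)$ is the integral in \eqref{eq:stable}. The next proposition therefore completes the proof of Theorem \ref{thm:main}(i).

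\begin{proposition}
For large $\rho$, we have $Q(v,v)>0$ for all $v\neq0$ with $\int v\omega=0$.
\end{proposition}

\begin{proof}
We first find a hyperplane in $H^1$ on which $Q$ is positive definite. Let $\cY\subset H^1$ be the closed span of the spherical harmonics of $\sigma_\bp$ of degree at least two. It has codimension four, and the quadratic form of $L$ is coercive on it. By Lemma \ref{lem:expansion} and \eqref{eq:frho}, $Q$ differs from this form by $\cO(\eps)$. Hence $Q(y,y)\ge c\|y\|^2_{H^1}$ for $y\in\cY$, with $c>0$.

For $a\in\bR^3$ put $\kappa_a:=a\cdot\kappa(f_\rho)$, so that $\kappa_a=a\cdot\kappa(\phi_\bp)+\cO(\eps)|a|$ in $H^1$. Differentiate \eqref{eq:flux} at $f_\rho$ in the direction $v$. Since $E_\rho(f_\rho)=0$, Lemma \ref{lem:expansion}(b) gives
\[
Q(v,\kappa_a)=-\tfrac38\,\eps\,a\cdot DB(f_\rho)v+\cO(\eps^2)\,|a|\,\|v\|_{H^1}.
\]
Here $DB(f)v=\int\mu e^{-f}(\nabla v-v\kappa(f))$. So the formula extends to all $v\in H^1$, and it remains true with $DB(\phi_\bp)$ in place of $DB(f_\rho)$. Taking $v=\kappa_a$ and using \eqref{eq:sign}, and then taking $v=y\in\cY$, we obtain
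\[
Q(\kappa_a+y,\kappa_a+y)\ge\tfrac m4\,\eps|a|^2-C\eps|a|\,\|y\|_{H^1}+c\|y\|_{H^1}^2 .
\]
For small $\eps$ this is positive unless $(a,y)=0$. The functions $\kappa_a+y$ thus form a subspace of codimension one on which $Q$ is positive definite.

Next, differentiating the equation $H(\Sigma_\rho)=H_\rho$ in $\rho$ gives
\[
Q(\psi,v)=-8\eps^2\int v\omega\qquad\text{for all }v.
\]
In particular $Q(\psi,\psi)<0$. Suppose that $v\ne0$, $\int v\omega=0$, and $Q(v,v)\le0$. Then $Q(\psi,v)=0$, so $\psi$ and $v$ span a plane on which $Q\le0$. This plane meets the hyperplane above in a nonzero vector, a contradiction.
\end{proof}

\subsection{Uniqueness}
It remains to show that any competing sphere far enough out is the graph of a function in $U$. A qualitative estimate is enough to start with, because the equation does the rest.

\begin{lemma}\label{lem:graph}
Let $S_j$ be enclosing stable CMC-spheres with $\underline r\to\infty$ and $\overline r-\underline r\le\Lambda$. For large $j$, the mean curvature of $S_j$ is $H_{\rho_j}$ for some $\rho_j\to\infty$, and $S_j$ is a graph $\{r=\rho_j+u_j(x)\}$ with
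\[
|u_j|\le\Lambda+1,\qquad e^{-\rho_j}\sup|\nabla u_j|\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, the coordinate spheres have mean curvature $\partial_r\omega/\omega=2+4e^{-2r}+\cO(e^{-3r})$. At the points of $S_j$ where $r$ is largest or smallest we have $\nu=\partial_r$, and comparison with the coordinate spheres there gives
\[
(4-o(1))\,e^{-2\overline r}\le H-2\le(4+o(1))\,e^{-2\underline r}.
\]
So $H=H_{\rho_j}$ with $|r-\rho_j|\le\Lambda+1$ on $S_j$. Write $\eps=e^{-\rho_j}$.

The tensor $g-b$ and its first two $b$-covariant derivatives have $b$-norm $\cO(e^{-3r})$. The sectional curvatures of $g$ along $S_j$ are therefore $-1+\cO(\eps^3)$. If $K$ is the Gauss curvature of $S_j$, the Gauss equation gives
\[
|A|^2+\ric(\nu,\nu)=|\mathring A|^2+8\eps^2+\cO(\eps^3)=2K+2|\mathring A|^2+\cO(\eps^3).
\]
Insert the three components of Hersch's conformal map into \eqref{eq:stable} and add. Their squares sum to $1$ and their Dirichlet energies sum to $8\pi$, so $\int_{S_j}|A|^2+\ric(\nu,\nu)\le8\pi$. The first expression above now gives $|S_j|_g\le C\eps^{-2}$. The second one and the Gauss--Bonnet theorem then give
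\begin{align}\label{eq:umbilic}
\int_{S_j}|\mathring A|^2\le C\eps^3|S_j|_g\le C\eps\to0 .
\end{align}

We now take limits twice. Recall that closed CMC-surfaces with uniformly bounded $|A|$, in metrics that converge locally in $C^2$, are locally graphs of uniform size with uniform Schauder estimates. As pointed immersions, they therefore subconverge locally in $C^2$ to a complete connected surface. By \eqref{eq:umbilic}, which is scale invariant, both limits below are totally umbilic.

First, $\sup_{S_j}|A|$ is bounded. Otherwise, pass to a subsequence and rescale around a point where $|A|$ is largest, so that $|A|=1$ there. The limit is an umbilic minimal surface in $\bR^3$ with $|A|=1$ at one point, which is impossible.

Second, let $q_j\in S_j$ be arbitrary. Use upper half-space coordinates $(y_1,y_2,y_3)$ for $b$ in which $q_j=(0,0,1)$ and the point $r=0$ is $(0,0,e^{r(q_j)})$. Then $g\to b$ and $r-r(q_j)\to-\log y_3$ locally in $C^2$. Any limit of the $S_j$ is a complete umbilic surface with $H=2$, hence a horosphere. On it $|\log y_3|\le\Lambda$, so it is the plane $\{y_3=1\}$, and its normal points downward because $H>0$. Thus $g(\nu,\partial_r)\to1$ at $q_j$. As the $q_j$ were arbitrary, the convergence is uniform on $S_j$.

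The radial projection $S_j\to\bS^2$ is therefore a local diffeomorphism, hence a covering, hence a diffeomorphism. So $S_j$ is a graph. The gradient estimate follows from $g(\nu,\partial_r)^{-2}=1+|du_j|^2_{h_r}/\sh^2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
If the first claim fails, there are spheres $S_j$ as in Lemma \ref{lem:graph}, none of which is a leaf. We have $E_{\rho_j}(u_j)=0$ and $\delta_j:=e^{-\rho_j}\sup(1+|\nabla u_j|)\to0$. Lemma \ref{lem:expansion}(a) gives
\[
\|\Delta u_j\|_{L^4}\le C+C\delta_j^2\left(\|\nabla u_j\|_{L^8}^2+\|\nabla^2u_j\|_{L^4}\right).
\]
Applying H\"older's inequality to $\int|\nabla u|^8=-\int u\divg(|\nabla u|^6\nabla u)$ shows that
\[
\|\nabla u\|_{L^8}^2\le C\|u\|_{L^\infty}\|\nabla^2u\|_{L^4}.
\]
Since $u_j$ is bounded and $\delta_j\to0$, it follows from \eqref{eq:CZ} that $u_j$ is bounded in $W^{2,4}$.

A subsequence therefore converges in $C^1$. By \eqref{eq:expansion} and Lemma \ref{lem:expansion}(b), $\Delta u_j$ converges in $L^4$. By \eqref{eq:CZ}, $u_j$ then converges in $W^{2,4}$ to a solution of $E_\infty=0$, that is, to some $\phi_\bz$. The identity \eqref{eq:flux} gives $B(u_j)=\cO(e^{-\rho_j})$, so $B(\phi_\bz)=0$, and $\bz=\bp$ by Lemma \ref{lem:KW}(b). For large $j$ we thus have $u_j\in U$, and $S_j=\Sigma_{\rho_j}$ by Proposition \ref{prop:IFT}. This is a contradiction.

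Finally, consider a foliation as in (iii). The leaf through a distant point has large $\underline r$. It is also enclosing. Otherwise it would bound a foliated ball, on which the unit normal to the leaves would contradict the Poincar\'e--Hopf theorem. By the first claim, the leaf is one of the $\Sigma_\rho$.
\end{proof}

\section{Evolution of the center of mass}\label{sect:evolution}

The evolution law \cite[Theorem 5.1]{CCS} holds in all dimensions $n\ge3$. We claim no novelty for this section, which condenses the computation given there.

Here all norms, derivatives, and $\cO$-symbols refer to $(\bH^n,b)$. For a symmetric $2$-tensor $T$ put $\widehat T:=T-(\tr T)b$. Given initial data $(g,k)$ with $\gamma:=g-b$, let $\mathbb Q^R_{(V,Y)}$ be the flux through $\{r=R\}$ of the $1$-form
\[
\mathbb U_{(V,Y)}:=V\divg\widehat\gamma-\widehat\gamma(\nabla V,\cdot)+2\widehat k(Y,\cdot).
\]
The charge $\mathbb Q_{(V,Y)}$ is the limit of this flux as $R\to\infty$. Let $V_0=\ch r$ and $V_i=x^i\sh r$. The charges $\mathbb Q_{(V_\alpha,0)}$ form the mass vector, up to a constant factor. Put
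\[
C_\alpha:=V_\alpha\nabla V_0-V_0\nabla V_\alpha=-V_0^2\,\nabla(V_\alpha/V_0).
\]
Then $C_0=0$. In the ball model $V_0=\frac{1+|y|^2}{1-|y|^2}$ and $V_i/V_0=\frac{2y^i}{1+|y|^2}$, so $C_i=y^iy^j\partial_j-\frac{1+|y|^2}2\partial_i$. These are the Killing fields whose charges form the linear momentum of \cite{CCS}. As in the proof given there, the time derivative is taken before the limit in $R$, and the decay of $k$ includes one derivative.

\begin{proposition}
Let $\tau>n/2$ and $\delta>0$. Assume that $\gamma=\cO_2(e^{-\tau r})$, $k=\cO_1(e^{-(\tau+1)r})$, and $J:=\divg_gk-d\tr_gk=\cO(e^{-(n+1+\delta)r})$. Under the Einstein evolution with lapse $V_0$ and zero shift,
\[
\lim_{R\to\infty}\frac{d}{dt}\Big|_{t=0}\mathbb Q^R_{(V_\alpha,0)}=\mathbb Q_{(0,C_\alpha)},\qquad\alpha=0,\dots,n .
\]
\end{proposition}

\begin{proof}
Since $\dot\gamma=2V_0k$, the product rule gives
\[
\dot{\mathbb U}_{(V_\alpha,0)}=\mathbb U_{(0,C_\alpha)}+2V_0V_\alpha\divg\widehat k .
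\]
We have $\divg\widehat k=J+\cO(e^{-(2\tau+1)r})$, so the flux of the last term is $\cO(e^{-\delta R}+e^{(n-2\tau)R})$ and tends to zero. The flux of $\mathbb U_{(0,C_\alpha)}$ converges, because $C_\alpha$ is Killing and the divergence $2(\divg\widehat k)(C_\alpha)$ is integrable.
\end{proof}

If the decay assumptions hold uniformly for $t$ near $0$, the convergence in this proof is uniform in $t$. The left hand side is then the derivative of the charge $\mathbb Q_{(V_\alpha,0)}$ itself, provided that this charge exists at $t=0$.

\section{Conclusion}
Near infinity, the CMC-equation is Liouville's equation perturbed by the mass aspect function. The obstruction to continuing the Liouville solution $\phi_\bz$ to a CMC-sphere is the vector $P^0\vec z-z^0\vec P$. Its only zero is the center of mass $\bp=\mathbf P/m$, and its derivative there yields the existence, local uniqueness, and stability of the leaves. Together with the compactness argument based on Lemma \ref{lem:graph}, this proves Theorem \ref{thm:main} directly in the given chart.

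\end{document}
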